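\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sJ}{{\mathscr J}}
\newcommand{\PC}{{\mathscr P\mathscr C}}
\newcommand{\PD}{{\mathscr P\mathscr D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Lan}{Lan}

\begin{document}

\title{Universal shapely monads on arbitrary presheaf categories}
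\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and Hirschowitz defined shapely monads as submonads of a universal
analytic monad. They constructed universal monads on two categories of
polygraphs and left the general case open. We construct one on every
presheaf category, relative to any sieve of boundary cells and any finitary
familial monad on those cells. On polygraphs it strictly contains theirs,
and no cellularity hypothesis is needed.

We then determine the limits of such a theory. Under a local finiteness
hypothesis, our class of functors is maximal among those closed under
composition. A monad with exactly one operation of every finite shape exists
if and only if the complement of the sieve is essentially discrete. Finally,
on one fixed finite category, it is undecidable whether a finite signature
lies under any universal shapely monad in the original sense.
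\end{abstract}
\maketitle

\section{Introduction}

Polycategories, properads and \textsc{prop}s are algebras for monads on
presheaf categories whose operations are diagrams. The axioms in each case
say that the value of a diagram does not depend on how it was assembled.
Garner and Hirschowitz~\cite{GH} turned this observation into a definition.
One looks for a class of analytic endofunctors of
$\PC=[\sC^{\mathrm{op}},\Set]$ which is closed under composition and has a
terminal object. That object is then a monad, the \emph{universal shapely
monad}, and the monad of a graphical calculus is the submonad generated by
its basic wiring operations.

The difficulty lies in finding the class. Three candidates are examined
in~\cite{GH}. Familial functors and cellular functors compose but in general
have no terminal object. Finitary pointwise analytic functors have a
terminal object but do not compose. A suitable class is found only for
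polygraphs and symmetric polygraphs, by combining cellularity with a
triviality condition on vertices~\cite[Propositions~6.2 and~6.4]{GH}. The
general problem is posed at the start of \cite[\S6]{GH}.

We know of no later solution. Familial monads on general presheaf categories
are well understood~\cite{Weber,Leinster,Shapiro}, but their operations have
no symmetries. The analytic functors of Joyal~\cite{Joyal}, and their
extensions in~\cite{Fiore,Zawadowski,GHK}, do have symmetries, but their
arities involve no glueing. The problem arises when both features are
present.

Our solution keeps them apart. We choose a sieve $\sD\subset\sC$ of cells
along which glueing may occur, and a finitary familial monad $R$ on $\PD$,
the \emph{frame}, which prescribes the operations on those cells. Symmetries
are allowed on the complement $\sC'$ of $\sD$. We prove the following.
\begin{enumerate}[(i)]
\item For every $\sC$, $\sD$ and $R$, the $R$-framed analytic functors whose
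arities are free over $\sC'$ compose and have a terminal object $U_R$
(Theorem~\ref{thm:main}). Each generates a free shapely monad
(Proposition~\ref{prop:free}). If $R$ is subterminal, then $U_R$ is a
universal shapely monad in precisely the sense of~\cite{GH}
(Corollary~\ref{cor:nice}).
\item If $\sC'$ has finite hom-sets and split idempotents, no further framed
functor can be added to this class without losing composability
(Theorem~\ref{thm:max}).
\item The restriction on arities can be dropped if and only if $\sC'$ is
equivalent to a discrete category. In all other cases, a monad which
identifies operations of the same shape must also identify some of different
shapes, whether or not it is analytic (Theorem~\ref{thm:discrete}).
\item For a certain category $\sC$ with seven objects, it is undecidable
whether a finite signature maps to some universal shapely monad in the sense
of~\cite{GH} (Theorem~\ref{thm:undec}).
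\end{enumerate}
For polygraphs, $\sD$ consists of the vertex object, $R$ is the identity and
$\sC'$ is discrete. The resulting monad contains \emph{all} finite labelled
polygraphs, including those with split wires or feedback, which the
construction of~\cite{GH} excludes. Taking $\sD=\varnothing$ in (iii)
answers the unrestricted form of the problem: it has a solution only for
categories of families of sets.

Section~\ref{sec:an} recalls analytic functors and gives a general source of
terminal objects. Section~\ref{sec:framed} constructs the universal monads
and gives examples. Section~\ref{sec:obs} proves (ii) and (iii), and
Section~\ref{sec:undec} proves~(iv).

\section{Analytic functors and terminal objects}\label{sec:an}

\subsection{Generic elements}

Throughout, $\sC$ is a small category and $\y_c$ is the presheaf represented
by $c$. The restriction of $x\in B(c)$ along $f\colon c'\to c$ is written
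$xf$.

A functor $\Phi\colon\PC\to\Set$ is \emph{analytic} if
\[
 \Phi\cong\textstyle\sum_{s\in S}\PC(E_s,-)/\Gamma_s
\]
for a set $S$, presheaves $E_s$ and subgroups $\Gamma_s\leqslant\Aut E_s$.
Then $S=\Phi1$, and the summands are the fibres of $\Phi X\to\Phi1$. An
element $t\in\Phi E$ is \emph{generic}, of \emph{arity} $E$, if it is the
class of an isomorphism $E_s\to E$. This does not depend on the presentation
\cite[Definition~4.1 and Lemma~4.7]{GH}. Such a $t$ identifies its summand
with $\PC(E,-)/\Gamma$, where $\Gamma$ is the stabiliser of $t$. We call
$\Phi$ \emph{familial} if all $\Gamma_s$ are trivial, and \emph{finitary} if
all $E_s$ are finitely presentable. A transformation between analytic
functors is \emph{analytic} if it preserves generic elements.

A functor $F\colon\PC\to\PD$ is analytic or familial \emph{at stage $B$} if
$\PD(B,F-)$ is so. It is so \emph{pointwise} if this holds at representable
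stages. The same terms apply to transformations. The generic elements and
arities of a pointwise analytic $F$ are those of the functors $(F-)(d)$, and
$F$ is finitary if these functors are. For a subpresheaf $S\subset F1$ we
write $F|_S\subset F$ for the union of the summands indexed by $S$.

We use two results from~\cite{GH}.
\begin{enumerate}[(F1)]
\item A pointwise familial $F$ is familial at every stage $B$. The arity of
the summand indexed by $b\colon B\to F1$ is the colimit, over the elements
$x$ of $B$, of the arities indexed by the $b(x)$. Pointwise analytic
transformations between such functors are analytic at every stage, and
finitary pointwise familial functors compose
\cite[Proposition~3.12 and its proof, Corollary~3.13, Proposition~3.15]{GH}.
\item If $G$ is pointwise analytic and $F$ is analytic at each arity of $G$,
then $GF$ is pointwise analytic. Its generic elements are the $Gt(s)$ with
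$s\in GB(c)$ and $t\colon B\to FE$ generic. Hence if $\beta\colon G\to G'$
is pointwise analytic and $\alpha\colon F\to F'$ is analytic at the arities
of $G$ and $G'$, then $\beta*\alpha\colon GF\to G'F'$ is pointwise analytic
\cite[Proposition~4.23]{GH}.
\end{enumerate}

Let $V$ be a subterminal object in the category of pointwise analytic
endofunctors and transformations of $\PC$. Following
\cite[Definition~6.5]{GH}, we call $V$ \emph{nice} if the functors admitting
a map to $V$, with all maps between them, form a monoidal category under
composition. The universal shapely monads of~\cite{GH} are the monads
carried by nice objects.

The next lemma will detect failures of analyticity. Its second assertion is
a form of the counterexample in \cite[Proposition~4.24]{GH}.

\begin{Lemma}\label{lem:prod}
If $\Phi$ is analytic and $\Phi1$ is a singleton, then
$\Phi(X\times X)\to\Phi X\times\Phi X$ is surjective. In particular, for a
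non-trivial $\Gamma\leqslant\Aut A$, the functor
$X\mapsto\{(f,f\sigma): f\in\PC(A,X),\ \sigma\in\Gamma\}$ is not analytic.
\end{Lemma}

\begin{proof}
The pair $([f],[g])$ is the image of $[\langle f,g\rangle]$. For the second
claim take $X=A$ and $1\neq\theta\in\Gamma$. The only candidate for a common
lift of $(1,1)$ and $(1,\theta)$ is
$(\langle1,1\rangle,\langle1,\theta\rangle)$, and $\langle1,\theta\rangle$
is not of the form $\langle\sigma,\sigma\rangle$.
\end{proof}

\subsection{Terminal objects}

The following extends \cite[Proposition~4.21]{GH}, which is the case with no
side conditions. The proof rests on Joyal's description of analytic functors
as Kan extensions from a groupoid~\cite{Joyal}.

\begin{Prop}\label{prop:terminal}
Let $i\colon\sD\to\sC$ be a functor between small categories and
$W\colon\PC\to\PD$ any functor. Fix an isomorphism-closed class $\mathcal A$
of finitely presentable presheaves, and a class $\mathcal W$ of elements of
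the sets $WE(d)$. Let $\K$ be the category of pairs $(F,\varphi)$, where $F$
is a pointwise analytic endofunctor of $\PC$ with arities in $\mathcal A$,
and $\varphi\colon i^*F\to W$ sends generic elements into $\mathcal W$. Its
maps are the pointwise analytic transformations commuting with the
$\varphi$'s. Then $\K$ has small colimits, computed pointwise, and a
terminal object.
\end{Prop}

\begin{proof}
Let $\mathbb G$ be the essentially small groupoid of finitely presentable
presheaves and isomorphisms. The generic elements of a finitary analytic
$\Phi\colon\PC\to\Set$ form a functor $\Gen\Phi\colon\mathbb G\to\Set$. Any
$Z\colon\mathbb G\to\Set$ is a sum of functors $\mathbb G(E,-)/\Gamma$, and
left Kan extension along $\mathbb G\to\PC$ turns these into
$\PC(E,-)/\Gamma$. Thus $\Lan Z$ is finitary analytic with
$\Gen\Lan Z\cong Z$, and $\Lan\Gen\Phi\cong\Phi$ naturally in analytic
transformations.

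Since $\Lan$ preserves colimits, a colimit of finitary analytic functors
along analytic transformations is again finitary analytic. Its generic
elements are exactly the images of generic elements under the coprojections.
Applying this at each $c\in\sC$ shows that $\K$ has pointwise colimits.

Let $\kappa$ be an infinite cardinal bounding the number of arrows of $\sC$.
Let $\K_0\subset\K$ be the full subcategory on which $F1$ has at most
$\kappa$ elements. It is essentially small: there is only a set of choices
for each $(F-)(c)$ up to isomorphism, and the transformations from such a
functor to any given one form a set. Let $U$ be the colimit of
$\K_0\hookrightarrow\K$, with coprojections $\lambda_F$.

Any $F\in\K$ is the directed union of its subobjects $F|_S\in\K_0$, and a
map $F\to F'$ carries each of these into one for $F'$. So $\lambda$ extends
to a cocone $(\lambda_F\colon F\to U)_{F\in\K}$. We have
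$\lambda_U\lambda_F=\lambda_F$ for $F\in\K_0$, whence $\lambda_U=1$. Now any
$\alpha\colon F\to U$ satisfies $\alpha=\lambda_U\alpha=\lambda_F$.
\end{proof}

\section{Framed functors and shapeliness}\label{sec:framed}

\subsection{Frames}

Fix a \emph{sieve} $i\colon\sD\hookrightarrow\sC$, that is, a full
subcategory containing the domain of each arrow whose codomain it contains.
Let $\sC'$ be the full subcategory on the other objects. The left adjoint
$i_!$ of $i^*\colon\PC\to\PD$ extends a presheaf by the empty set. We say
that presheaves in its image are \emph{supported on $\sD$}. For $c\in\sC'$
put $\partial c=i^*\y_c$.

\begin{Defn}
A presheaf $B\in\PC$ is \emph{$\sD$-free} if its restriction to $\sC'$ is a
coproduct of representables.
\end{Defn}

If $x_k\in B(c_k)$ are the generators of these representables, then
\begin{equation}\label{eq:push}
 B\;\cong\; i_!i^*B\;+_{\sum_k i_!\partial c_k}\;\textstyle\sum_k\y_{c_k},
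\end{equation}
as one checks separately over $\sD$ and over $\sC'$. Every presheaf
supported on $\sD$ is $\sD$-free, and so is every representable.

\begin{Defn}\label{def:frame}
A \emph{frame} is a monad $(R,\eta,\mu)$ on $\PD$ such that $R$ is finitary
and pointwise familial and $\eta,\mu$ are pointwise analytic. An
\emph{$R$-framed functor} is a finitary pointwise analytic
$F\colon\PC\to\PC$ with a pointwise analytic transformation
$\varphi_F\colon i^*F\to Ri^*$, its \emph{framing}. A map of framed functors
is a pointwise analytic transformation commuting with the framings. We write
$\K_R$ for the category of $R$-framed functors whose arities are $\sD$-free.
\end{Defn}

The functor $Ri^*$ is pointwise familial, with finitely presentable arities
supported on $\sD$. A framing preserves generic elements, and can only
enlarge their stabilisers. So $i^*F$ has the same properties for every
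framed $F$.

\subsection{Composition of framed functors}

\begin{Prop}\label{prop:stage}
Let $B$ be finitely presentable and $\sD$-free. Every framed functor $F$,
and every map of framed functors, is analytic at stage $B$. The arities of
$\PC(B,F-)$ are finitely presentable, and are $\sD$-free if $F\in\K_R$.
\end{Prop}

\begin{proof}
Put $H=i^*F$. By \eqref{eq:push},
\[
 \PC(B,FX)\;\cong\;\PD(i^*B,HX)\times_{\prod_k\PD(\partial c_k,HX)}
 \textstyle\prod_kFX(c_k).
\]
Fix $b\colon B\to F1$. By (F1), $H$ is familial at all stages. Choose
generic elements
\[
 t_0\colon i^*B\to HK_0,\qquad u_k\colon\partial c_k\to HL_k,\qquad
 t_k\colon\y_{c_k}\to FE_k
\]
in the summands determined by $b$, and let $\Gamma_k$ be the stabiliser of
$t_k$. By (F1) again, $K_0$ and the $L_k$ are supported on $\sD$. There are
unique maps $m_k\colon L_k\to K_0$ and $l_k\colon L_k\to E_k$ with
\begin{equation}\label{eq:ml}
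 Hm_k\circ u_k=t_0\circ i^*x_k\qquad\text{and}\qquad Hl_k\circ u_k=i^*t_k.
\end{equation}
Uniqueness gives $\sigma l_k=l_k$ for all $\sigma\in\Gamma_k$.

The fibre of $\PC(B,FX)$ over $b$ now consists of a map $f_0\colon K_0\to X$
and orbits $[f_k]\in\PC(E_k,X)/\Gamma_k$ such that $f_kl_k=f_0m_k$. Let $K$
be the pushout of $K_0\leftarrow\sum_kL_k\to\sum_kE_k$. Since $\Gamma_k$
fixes $l_k$, the group $\prod_k\Gamma_k$ acts on $K$, trivially on $K_0$. If
$\Gamma$ is its image in $\Aut K$, the fibre is $\PC(K,X)/\Gamma$. So $F$ is
analytic at $B$.

Over $\sC'$ the presheaf $K$ agrees with $\sum_kE_k$, so it is $\sD$-free if
the $E_k$ are. The functor $\PC(B,F-)$ preserves filtered colimits, hence so
does its summand $\PC(K,-)/\Gamma$. Writing $K$ as a filtered colimit of
finitely presentable objects, we find that some element of $\Gamma$ factors
through one of them. Thus $K$ is a retract of that object and is finitely
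presentable.

Finally let $\alpha\colon F\to F'$ be a map of framed functors. The elements
$\alpha t_k$ are generic, and by (F1) so are $\alpha t_0$ and $\alpha u_k$.
They satisfy \eqref{eq:ml} with the same $m_k$ and $l_k$. If we use them in
the calculation for $F'$ we obtain the same $K$, and $\alpha$ sends $[1_K]$
to $[1_K]$. So $\alpha$ is analytic at $B$.
\end{proof}

For framed $F$ and $G$, define
\begin{equation}\label{eq:comp}
 \varphi_{GF}\colon\ i^*GF\xrightarrow{\ \varphi_GF\ }Ri^*F
 \xrightarrow{\ R\varphi_F\ }RRi^*\xrightarrow{\ \mu i^*\ }Ri^*.
\end{equation}
All three arrows are pointwise analytic by (F2). For the first we use
Proposition~\ref{prop:stage}, as the arities of $i^*G$ and $Ri^*$ are
$\sD$-free. For the other two we use (F1). So \eqref{eq:comp} frames $GF$
whenever $GF$ is finitary and pointwise analytic.

\subsection{Universal shapely monads}

\begin{Thm}\label{thm:main}
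For every small category $\sC$, sieve $\sD$ and frame $R$, the category
$\K_R$ is strict monoidal under composition and has a terminal object $U_R$.
Hence $U_R$ is a monad, and every monoid in $\K_R$ has a unique monoid map
to it. The framing $i^*U_R\to Ri^*$ is invertible.

If $\sC'$ is a groupoid, then for $c\in\sC'$ we have
\begin{equation}\label{eq:formula}
 U_RX(c)\;\cong\;\sum_{[E,\beta]}\PC(E,X)/\Aut(E,\beta),
\end{equation}
the sum being over isomorphism classes of finitely presentable $\sD$-free
presheaves $E$ equipped with a map $\beta\colon\partial c\to Ri^*E$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:stage} and (F2), composites of objects of $\K_R$
lie in $\K_R$, and horizontal composites of maps are pointwise analytic.
These commute with the framings \eqref{eq:comp} by naturality. The unit is
$(\Id,\eta i^*)$, and the monad laws for $R$ make \eqref{eq:comp}
associative and unital. The terminal object $U=U_R$ comes from
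Proposition~\ref{prop:terminal}, with $W=Ri^*$, with $\mathcal W$ its
generic elements, and with $\mathcal A$ the finitely presentable $\sD$-free
presheaves.

The functor $i_!Ri^*$, with the identity framing, lies in $\K_R$. Its map
$\nu$ to $U$ satisfies $\varphi_U\circ i^*\nu=1$. The subfunctor
$i_!i^*U\subset U$ also lies in $\K_R$, so its inclusion equals
$\nu\circ i_!\varphi_U$ by terminality. Hence $i^*\nu\circ\varphi_U=1$.

Now let $\sC'$ be a groupoid. Define $U'$ to be $Ri^*$ over $\sD$ and the
right side of \eqref{eq:formula} over $\sC'$. Thus $U'X(c)$ is the set of
isomorphism classes of triples $(E,\beta,f\colon E\to X)$. Restriction along
$h\colon d\to c$ with $d\in\sD$ sends a triple to $(Ri^*f)(\beta(h))$.
Restriction along $g$ in $\sC'$ replaces $\beta$ by $\beta\circ i^*\y_g$.
With the identity framing, $U'$ lies in $\K_R$.

A map $\alpha\colon F\to U'$ in $\K_R$ must be $\varphi_F$ over $\sD$. It
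must send a generic $t\in FE(c)$, for $c\in\sC'$, to some $[E,\beta,1_E]$,
and restriction to $\sD$ forces $\beta=\varphi_F\circ i^*t$. Therefore
\[
 \alpha(Ff(t))=[E,\ \varphi_F\circ i^*t,\ f].
\]
Conversely, this formula is well defined, because two expressions of an
element as the image of a generic one differ by an isomorphism. It commutes
with restriction to $\sD$ by construction. It commutes with restriction
along arrows of $\sC'$ because these are invertible, and so preserve generic
elements. Thus $U'$ is terminal.
\end{proof}

Call a frame \emph{rigid} if it is subterminal among pointwise analytic
endofunctors of $\PD$. For example, $\Id$ is rigid whenever $\sD$ has no
non-identity automorphisms, since each $E(d)$ then has at most one generic
element.

\begin{Cor}\label{cor:nice}
If $R$ is rigid, then $U_R$ is subterminal and nice. The functors admitting
a pointwise analytic map to it are exactly those underlying objects of
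$\K_R$.
\end{Cor}

\begin{proof}
Let $\varphi,\varphi'$ be two framings of $F$. The arities of $i^*F$ are
supported on $\sD$. So $\varphi i_!$ and $\varphi'i_!$ are pointwise
analytic maps $i^*Fi_!\to R$, and they determine $\varphi$ and $\varphi'$.
By rigidity $\varphi=\varphi'$. It follows that every pointwise analytic
transformation between objects of $\K_R$ is a map of $\K_R$. Moreover, if
$\alpha\colon F\to U_R$ is any pointwise analytic transformation, then the
arities of $F$ are among those of $U_R$, and
$\varphi_{U_R}\circ i^*\alpha$ frames $F$. So $F\in\K_R$, and the claims
follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Free shapely monads}

An \emph{$R$-shapely monad} is a submonad of $U_R$ of the form $U_R|_S$. For
$F\in\K_R$ write $\im F$ for the pointwise image of $F\to U_R$. An analytic
transformation maps each summand onto a summand, so $\im F$ has the form
$U_R|_S$.

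Part (a) below extends \cite[Proposition~6.13]{GH}. Part (b) identifies the
equations that shapeliness imposes. When $\sC'$ is a groupoid they say, by
\eqref{eq:formula}, that operations with the same diagram and the same
boundary agree.

\begin{Prop}\label{prop:free}
\begin{enumerate}[(a)]
\item For $\Sigma\in\K_R$, put $T_0=\im(\Id+\Sigma)$ and
$T_{n+1}=\im(T_nT_n)$. Then $\bigcup_nT_n$ is the least $R$-shapely monad
containing $\im\Sigma$.
\item If $T$ is a monoid in $\K_R$ with invertible framing, then $\im T$ is
already an $R$-shapely monad. Its algebras are the $T$-algebras whose
structure map is constant on the fibres of $TX\to U_RX$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By induction there are maps $\Id\to T_n$, hence $T_n\to T_nT_n$, so that
$T_n\subset T_{n+1}$. Let $T$ be the union. As all these functors are
finitary, $TT=\colim T_nT_n$, which the multiplication sends into $T$.
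Minimality is clear.

(b) Write $q\colon T\to\bar T=\im T$. Each $q_X$ is surjective, and
bijective over $\sD$. By \eqref{eq:push}, every map from a $\sD$-free
presheaf to $\bar TX$ lifts along $q_X$. So $Tq_X$ is surjective, and
therefore so is $q*q\colon TT\to\bar T\bar T$. Since $T\to U_R$ is a monad
map, $\bar T$ is a submonad. Surjectivity of $q*q$ also shows that
$a\colon\bar TX\to X$ is an algebra structure if and only if $aq_X$ is one.
\end{proof}

\subsection{Examples}

\begin{Ex}\label{ex:poly}
Let $\sC$ be the category whose presheaves are polygraphs. It has objects
$\star$ and $(n,m)$, and $n+m$ arrows $\star\to(n,m)$. Take $\sD=\{\star\}$
and the rigid frame $\Id$. A finitary pointwise analytic $F$ is framed just
when $FX(\star)\cong A\times X(\star)$ for a set $A$. This is
\cite[Definition~6.1]{GH}, from which we take the word. Every presheaf is
$\sD$-free, so \emph{all} such functors compose, and
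\[
 U_{\Id}X(n,m)=\textstyle\sum_E\PC(E,X)/\Aut(E).
\]
Here $E$ runs over isomorphism classes of finite polygraphs labelled by
lists of $n$ and of $m$ vertices, and automorphisms preserve the labels.

The universal monad of \cite[Proposition~6.2]{GH} is the submonad on the
``well-labelled'' $E$. The inclusion is strict, because neither list of a
well-labelled polygraph can repeat a vertex. Our monad contains all the
cospans of hypergraphs used in string diagram rewriting~\cite{BGKSZ}, among
them the diagrams with split and discarded wires of~\cite{FL}.

For symmetric polygraphs, $\sC'$ is a groupoid, and the $\sD$-free
presheaves are those whose edges are permuted freely. The monad of
\cite[Proposition~6.4]{GH} is again a proper submonad of $U_{\Id}$. In both
cases, generated submonads are unchanged by the enlargement, so the
descriptions of polycategories, properads and \textsc{prop}s in
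\cite[Theorems~6.15 and~6.16]{GH} carry over.
\end{Ex}

\begin{Ex}
Let $\PC$ be directed graphs, $\sD$ the vertex object, and $R$ the free
monoid monad. An edge of $U_RX$ is an isomorphism class of finite graphs
over $X$ with two lists of vertices. Consider the disjoint unions of
directed paths, with the two lists enumerating the initial and the final
vertices. These form a submonad, the monad for symmetric strict monoidal
categories. It is thus $R$-shapely. It is not shapely in the sense
of~\cite{GH} for any universal monad, because $X\mapsto X^2$ has two
analytic maps to $R$, so that the monad is not subterminal.
\end{Ex}

Comparing only operations with the same boundary is also the idea behind
coherence for Batanin's higher operads~\cite{Batanin,Leinster}. A frame
with operations of every shape is always available.

\begin{Prop}\label{prop:list}
Every $\PD$ carries a canonical frame to which each finitary pointwise
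familial endofunctor admits a pointwise analytic map.
\end{Prop}

\begin{proof}
Write $|X|=\sum_dX(d)$, and $S^*$ for the free monoid on a set $S$. A
\emph{listing} of a finitary pointwise analytic $F\colon\PD\to\PD$ is a
natural map $\ell\colon|FX|\to|X|^*$ such that the entries of $\ell(t)$
generate $E$ for each generic $t\in FE(d)$. An automorphism fixing $t$ fixes
these generators, so a listed functor is pointwise familial. By the Yoneda
lemma, every finitary pointwise familial functor has a listing.

If $F$ and $G$ are listed, the composite
$|GFX|\to|FX|^*\to|X|^{**}\to|X|^*$ is a listing of $GF$. Indeed, by (F1)
and (F2) an arity of $GF$ is a colimit of arities $E_x$ of $F$, indexed by
the elements of an arity $B$ of $G$. It is covered by those $E_x$ with $x$
in a generating list for $B$. So listed functors form a strict monoidal
category, whose unit is $\Id$ with singleton lists.
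Proposition~\ref{prop:terminal}, applied to the inclusion of the discrete
category of objects of $\sD$, gives it a terminal object. This is the
required frame.
\end{proof}

With this frame, Proposition~\ref{prop:free} applies to any finitary
pointwise familial $\Sigma$ whose arities are $\sD$-free, and are supported
on $\sD$ at stages in $\sD$. One need only list generators for the latter
arities.

\section{Obstructions to shapeliness}\label{sec:obs}

We keep $\sC$, $\sD$ and $R$ arbitrary, and ask whether the arities had to
be $\sD$-free.

\subsection{Two families of test functors}

Let $B$ be finitely presentable, and let $\sJ$ be the category of elements
of its restriction to $\sC'$. We assume $\sJ$ is non-empty, and fix
$x_0\in B(c_0)$ in it.

First, $B$ is an arity of a pointwise familial framed functor $G_B$. Put
\[
 G_BX(c)=\begin{cases}\sC(c,c_0)\times\PC(B,X)&\text{if }c\in\sC',\\
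 \sC(c,c_0)\times X(c)&\text{if }c\in\sD.\end{cases}
\]
Restriction along $h\colon d\to c$, for $d\in\sD$ and $c\in\sC'$, is
$(f,g)\mapsto(fh,g(x_0fh))$. The other restrictions are the evident ones.
The framing is the projection to $i^*X$ followed by $\eta$.

Second, let $N$ be a presheaf on $\sJ$ with values in functors
$\Set\to\Set$ of the form $N_x(Y)=Y^{Q_x}/\Gamma_x$, with $Q_x$ finite. Put
$N_x=1$ for elements $x$ over $\sD$, and define
\[
 F_NX(c)=\textstyle\sum_{x\in B(c)}X(c)\times N_x(X(c_0)).
\]
This is framed in the same way. Its arities $\y_c+Q_x\cdot\y_{c_0}$ are
$\sD$-free, so $F_N\in\K_R$. We have $F_N1=B$, and the fibre of
$\PC(B,F_NX)$ over $1_B$ is
\begin{equation}\label{eq:fibre}
 \PC(B,X)\times\textstyle\lim_{x\in\sJ^{\mathrm{op}}}N_x(X(c_0)).
\end{equation}

For a presheaf $P$ on $\sJ$, write $(\Z/n)[P]$ for the presheaf of free
$\Z/n$-modules on $P$. The \emph{mass} of an element is the sum of its
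coefficients. We call $(P,n)$ an \emph{obstruction} for $B$ if $n\geqslant2$,
each $P_x$ is finite and non-empty, and $(\Z/n)[P]$ has no global section
which has mass $1$ everywhere.

\begin{Lemma}\label{lem:obs}
If $B$ has an obstruction, there is an $F\in\K_R$ such that $GF$ fails to be
pointwise analytic for every pointwise analytic $G$ having $B$ as an arity.
\end{Lemma}

\begin{proof}
Put $A=(\Z/n)[P]$, and let $A^k_x\subset A_x$ be the set of elements of mass
$k$. It is a coset of $A^0_x$. Let $Q_x$ be the power set of $A_x$, with
$A^0_x$ acting by translation. An arrow $x\to y$ of $\sJ$ gives a
restriction map $r\colon A_y\to A_x$, and so a map $r^{-1}\colon Q_x\to Q_y$.
Since $r^{-1}(S)+a=r^{-1}(S+r(a))$, the functors $N_x(Y)=Y^{Q_x}/A^0_x$ form
a presheaf on $\sJ$. Take $F=F_N$.

Suppose that $\PC(B,-)/\Gamma$ is a summand of $(G-)(c)$. The group $\Gamma$
acts freely on the orbit of $1_B$ in $\PC(B,F1)$. Hence the fibre of
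$GFX(c)$ over $[1_B]$ is \eqref{eq:fibre}. We show that this violates
Lemma~\ref{lem:prod} when $X$ is constant at $2=\{0,1\}$. As $\PC(B,X)$ is
non-empty, it suffices to find two elements of $\lim N_x(2)$ with no common
lift to $\lim N_x(2\times2)$.

For $a\in A_x$ let $e_a\colon Q_x\to2$ test membership of $a$. These
functions are distinct, translation by $g$ turns $e_a$ into $e_{a-g}$, and
$e_a\circ r^{-1}=e_{r(a)}$. So the orbits $t^k_x=\{e_a:a\in A^k_x\}$ define
elements $t^0,t^1\in\lim N_x(2)$. A common lift would consist, at each $x$,
of the orbit of some $\langle e_a,e_{a'}\rangle$ with $a\in A^0_x$ and
$a'\in A^1_x$. The difference $a'-a$ depends only on the orbit. These
differences would form a global section of mass $1$, a contradiction.
\end{proof}

\subsection{Maximality}

The next lemma is a finite-coefficient version of Laudal's description of
the categories of cohomological dimension zero~\cite{Laudal}.

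\begin{Lemma}\label{lem:laudal}
Suppose that $\sC'$ has finite hom-sets and split idempotents. Then every
finitely presentable $B$ which is not $\sD$-free has an obstruction.
\end{Lemma}

\begin{proof}
Choose a finite generating set for $B$, and let $x_1,\dots,x_p$ be its
members over $\sC'$. As $\sD$ is a sieve, each object of $\sJ$ maps to some
$x_k$. So $P=\sum_k\sJ(-,x_k)$ has finite non-empty values. Let $n=l!$,
where $l\geqslant2$ bounds the sizes of the monoids $\sJ(x_k,x_k)$. Suppose
that $(\Z/n)[P]$ has a global section $s$ of mass $1$. We show that each
connected component of $\sJ$ has a terminal object, which says that $B$ is
$\sD$-free.

We may assume $\sJ$ is connected. The mass of the $k$th part of $s$ is
constant on $\sJ$, and is non-zero for some $k$. So every object maps to
$x=x_k$. Pushing $s$ forward along a map $P\to\sJ(-,x)$, we may assume that
$P=\sJ(-,x)$. Thus $s_xf=s_u$ for all $f\colon u\to x$.

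Let $M=\sJ(x,x)$, and choose $z\in M$ with $|zM|$ least. The element
$w=zs_x$ has mass $1$, has support $S\subset zM$, and satisfies $wm=w$ for
all $m\in M$. Hence $S\subset Sm$. As $S$ is finite, right multiplication by
$m$ permutes $S$ and preserves coefficients. For $y\in S$ we get
$yM\subset S\subset zM$, and all three are equal by the choice of $z$. So
the coefficients of $w$ on $S$ are all equal, and $|S|$ is a unit modulo
$n$. Since $|S|\leqslant l$, this forces $zM=\{z\}$ and $w=z$.

Consequently $zf=zs_xf=zs_u$ is independent of $f\colon u\to x$. In
particular $z$ is idempotent. Its splitting in $\sC'$ lifts to $\sJ$, say
$z=\iota\rho$ with $\iota\colon v\to x$ and $\rho\iota=1$. Every object maps
to $v$. If $h,h'\colon u\to v$, then $\iota h=z\iota h=z\iota h'=\iota h'$,
so $h=h'$. Thus $v$ is terminal.
\end{proof}

\begin{Thm}\label{thm:max}
Suppose that $\sC'$ has finite hom-sets and split idempotents, and let $G$
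be a finitary pointwise analytic endofunctor of $\PC$. Then $GF$ is
pointwise analytic for all $F\in\K_R$ if and only if the arities of $G$ are
$\sD$-free. In particular, $\K_R$ is maximal among classes of $R$-framed
functors closed under composition.
\end{Thm}

\begin{proof}
``If'' follows from Proposition~\ref{prop:stage} and (F2). ``Only if''
follows from Lemmas~\ref{lem:laudal} and~\ref{lem:obs}.
\end{proof}

Idempotents can always be split without changing the presheaf categories. We
have not determined whether maximality holds for infinite hom-sets.

\begin{Rk}
One also cannot allow symmetries in the frame at a boundary. Read
Definition~\ref{def:frame} for a finitary pointwise analytic $R$ with
pointwise analytic unit. Suppose there is a generic
$\beta\colon\partial c\to RA$ with stabiliser $\Gamma\neq1$, where
$c\in\sC'$ and where $\partial c$ and $A$ are finitely presentable. Let $F$
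be $Ri^*$ over $\sD$ and let $FX(c')=\sC(c',c)\times\PC(i_!A,X)$ over
$\sC'$, with restriction to $\sD$ given by $\beta$. Put
$B=\y_c+_{i_!\partial c}\y_c$. Then $F$ and $G_B$ lie in $\K_R$. But one
fibre of $\PC(B,FX)$ is the set of pairs $(f,f\sigma)$ with
$f\colon i_!A\to X$ and $\sigma\in\Gamma$. By Lemma~\ref{lem:prod}, $G_BF$
is not pointwise analytic.
\end{Rk}

\subsection{One operation of each shape}

One might hope to accommodate all arities by leaving the analytic functors
altogether. The following definition covers such attempts. By (F1), the
pointwise familial framed functors, with arbitrary finitely presentable
arities, are closed under composition.

\begin{Defn}
A \emph{classifier of shapes} is an endofunctor $T$ of $\PC$ with a
transformation $m\colon TT\to T$, and a transformation
$\lambda_F\colon F\to T$ for each pointwise familial $R$-framed $F$, such
that:
\begin{enumerate}[(a)]
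\item $\lambda_{F'}\alpha=\lambda_F$ for each map of framed functors
$\alpha\colon F\to F'$;
\item $\lambda_{GF}=m\circ(\lambda_G*\lambda_F)$;
\item if $s\in F1(c)$ and $s'\in F'1(c)$ have the same image in $T1(c)$,
then they index summands with isomorphic arities.
\end{enumerate}
\end{Defn}

A terminal object of any monoidal category of endofunctors containing these
functors and maps satisfies (a) and (b). Condition (c) asks only that an
operation of $T$ remember its diagram.

\begin{Thm}\label{thm:discrete}
For every $\sC$, $\sD$ and $R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\sC'$ is equivalent to a discrete category.
\item Every $R$-framed functor lies in $\K_R$.
\item Every composite of two $R$-framed functors is pointwise analytic.
\item A classifier of shapes exists.
\end{enumerate}
\end{Thm}

\begin{proof}
Under (i) every presheaf is $\sD$-free, which gives (ii). By
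Theorem~\ref{thm:main}, (ii) implies (iii), and also (iv) with $T=U_R$.

Suppose (i) fails. We construct a finitely presentable $B$ with an
obstruction $(P,n)$. We also construct functors $Q,Q'$ from $\sJ$ to finite
sets which become isomorphic on every slice $\sJ/x$, but whose colimits have
different finite sizes.

\emph{Case 1: $\sC'$ is not a groupoid.} Then some $f\colon c'\to c$ in
$\sC'$ has no section. Let $B=\y_c+_{\y_{c'}}\y_c$ be the pushout of $\y_f$
along itself. Let $x_1,x_2\in B(c)$ be its two generators, and $B_1,B_2$ the
subpresheaves they generate. Then $x_1\notin B_2$ and $x_2\notin B_1$. The
category $\sJ$ is connected because $x_1f=x_2f$.

Take $P_x=\{k:x\in B_k\}$ and $n=2$. In a section of mass $1$ the
coefficient of $1$ would be constant on $\sJ$, yet equal to $1$ at $x_1$ and
to $0$ at $x_2$. So $(P,n)$ is an obstruction.

Define $Q$ and $Q'$ as quotients of the constant functor at $\{1,2,3\}$. On
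$B_1\cap B_2$ neither makes any identification. On $B_1\setminus B_2$ both
identify $1$ with $2$. On $B_2\setminus B_1$, $Q$ identifies $1$ with $2$
while $Q'$ identifies $2$ with $3$. They are equal over $B_1$, and
isomorphic over $B_2$ by the transposition $(1\,3)$. Their colimits have two
elements and one element respectively.

\emph{Case 2: $\sC'$ is a groupoid.} Then some $c\in\sC'$ has an
automorphism $g\neq1$. Let $B$ be the coequaliser of $1$ and $\y_g$ on
$\y_c$. Now $\sJ$ is a connected groupoid with vertex group
$\langle g\rangle$, and this group acts transitively on a finite set of some
size $n\geqslant2$. Let $P$ and $Q'$ be the corresponding contravariant and
covariant functors, and let $Q$ be constant of size $n$. A global section of
$(\Z/n)[P]$ has all coefficients equal, so has mass $0$. The slices of $\sJ$
are equivalent to the terminal category, so $Q$ and $Q'$ are isomorphic on
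them. Their colimits have $n$ elements and one element respectively.

In both cases, Lemma~\ref{lem:obs} with $G=G_B$ refutes (iii).

To refute (iv), suppose $(T,m,\lambda)$ satisfies (a) and (b). Let $F$ and
$F'$ be the pointwise familial functors $F_N$ for $N_x(Y)=Y^{Q_x}$ and
$N_x(Y)=Y^{Q'_x}$. Given $x\colon\y_c\to B$, pull $F$ and $F'$ back along
$x$, using $F1=B=F'1$. The results are pointwise familial framed functors
with maps to $F$ and $F'$. They are isomorphic as framed functors over
$\y_c$: they depend only on the restrictions of $Q$ and $Q'$ to $\sJ/x$, and
are equal if $c\in\sD$. By (a), $\lambda_F$ and $\lambda_{F'}$ agree at $x$.
So they induce the same map $B\to T1$.

Let $s\in G_BB(c_0)$ be generic, and regard it as an element both of
$G_BF1(c_0)$ and of $G_BF'1(c_0)$. By (b), it has the same image in
$T1(c_0)$ either way. By \eqref{eq:fibre}, the two summands it indexes have
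arities
\[
 B+(\colim Q)\cdot\y_{c_0}\qquad\text{and}\qquad B+(\colim Q')\cdot\y_{c_0}.
\]
These have different finite numbers of connected components, so (c) fails.
\end{proof}

For $\sD=\varnothing$ there is only one frame, and framings carry no
information. So the finitary pointwise analytic endofunctors of $\PC$
compose if and only if $\sC$ is equivalent to a discrete category. The
choice of a sieve cannot in general be avoided by taking a largest nice
object either.

\begin{Cor}
Let $\sC$ have no non-identity endomorphisms. There is a largest finitary
nice endofunctor of $\PC$ if and only if $\sC$ is equivalent to a discrete
category. In particular, there is none on graphs, polygraphs or globular
sets.
\end{Cor}

\begin{proof}
For each sieve $\sD$ the frame $\Id$ is rigid. Write $U_\sD$ for the nice
object it gives by Corollary~\ref{cor:nice}. In the discrete case, every
finitary pointwise analytic functor maps to $U_\varnothing$.

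Otherwise there is a non-invertible $f\colon d\to c$, and then there is no
arrow $c\to d$. Let $\sD$ be the sieve of objects admitting a map to $d$.
The presheaf $B=\y_c+_{\y_d}\y_c$ is $\sD$-free, so $G_B$ maps to $U_\sD$.
With respect to the empty sieve, $B$ has an obstruction by Case~1 above.
Lemma~\ref{lem:obs} gives an $F$ mapping to $U_\varnothing$ for which $G_BF$
is not pointwise analytic. So no nice object receives maps from both $U_\sD$
and $U_\varnothing$.
\end{proof}

\section{Undecidability of shapeliness}\label{sec:undec}

Since there is no largest nice object, one may ask for a test telling
whether a given signature maps to \emph{some} nice object. This is what is
needed to apply the theory of~\cite{GH} to it. We show that there is no
effective test. By a \emph{finite signature} on a finite category we mean a
finitary pointwise familial endofunctor $\Sigma$ with $\Sigma1$ finite. Such
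a functor is specified by finite data.

A related result is the undecidability of rigidity for finitely presented
linear-regular equational theories~\cite{BSZ}. There the symmetries arise
from given equations; here they arise from glueing alone.

Let $\sC$ have objects $\star,a,b,m,p,q,r$. Its non-identity arrows are two
from $\star$ to each of $a,b,m$, and one arrow $p\to q$. A presheaf
supported on $\{\star,a,b,m\}$ is a directed graph with edges coloured $a$,
$b$ or $m$.

\begin{Thm}\label{thm:undec}
It is undecidable whether a finite signature on $\sC$ admits a pointwise
analytic map to a nice endofunctor of $\PC$.
\end{Thm}

\begin{proof}
We reduce from Post's correspondence problem~\cite{Post}. An instance is a
finite list of pairs $\pi_1,\dots,\pi_l$ of non-empty words in $a,b$. Let
$\Pi$ be the monoid they generate under componentwise concatenation, with
unit $\varepsilon$. It is undecidable whether $\Pi$ contains a
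\emph{solution}, that is, a pair $(u,u)\neq\varepsilon$.

For $\pi=(u,v)$, let $E_\pi$ be the disjoint union of two directed paths
spelling $u$ and $v$. We regard it as \emph{pointed} by the ordered pair of
initial vertices. Let $E^+_\pi$ be obtained by adding an $m$-edge from the
end of the first path to the end of the second. Let $A_\pi$ and $A^+_\pi$ be
obtained from these by identifying the two initial vertices. Thus
$E^+_\varepsilon=\y_m$, and $A^+_\varepsilon$ is a loop. We shall use:
\begin{quote}
($*$) Replacing the $m$-edge of $E^+_\pi$ by $E_\rho$ or $E^+_\rho$ gives
$E_{\pi\rho}$ or $E^+_{\pi\rho}$. Doing so in $A^+_\pi$ gives $A_{\pi\rho}$
or $A^+_{\pi\rho}$.
\end{quote}
Let $\Sigma X$ agree with $X$ on $\star,a,b$, and put
\begin{gather*}
 \Sigma X(m)=\textstyle\sum_k\bigl(\PC(E_{\pi_k},X)+\PC(E^+_{\pi_k},X)\bigr),\\
 \Sigma X(p)=\Sigma X(q)=\PC(A^+_\varepsilon,X),\qquad
 \Sigma X(r)=X(q)\times_{X(p)}X(q).
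\end{gather*}
The ends of an $m$-edge are given by the pointing, and restriction along
$p\to q$ is the identity. We claim that $\Sigma$ maps to a nice object if
and only if there is no solution.

\emph{Suppose there is no solution.} Let $\sD=\{\star,a,b,m,p\}$. Define
$R\colon\PD\to\PD$ to be the identity on $\star,a,b$. Let $RX(m)$ be the sum
of the sets $\PD(E,X)$ over the isomorphism classes of the pointed graphs
$E^+_\pi$ ($\pi\in\Pi$) and $E_\pi$ ($\varepsilon\neq\pi\in\Pi$), with ends
given by the pointing. Let $RX(p)$ be the sum of the sets $\PD(A,X)$ over
the isomorphism classes of $\y_p$, $A^+_\pi$ ($\pi\in\Pi$) and $A_\pi$
($\varepsilon\neq\pi\in\Pi$).

None of these objects, taken with its pointing if it has one, has a
non-trivial automorphism. Such an automorphism would have to exchange the
two paths. This is prevented by the pointing, by the direction of the
$m$-edge, or, for $A_\pi$, by the absence of a solution. Hence a generic
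element of $RE(d)$ is determined by its restrictions to $\star$, and there
is at most one when $d=\star$. It follows that $R$ is subterminal.

Let $H$ be any of $\Id$, $RR$ and $i^*\Sigma i_!$. It is pointwise familial
and is the identity on $\star,a,b$. Its pointed arities at $m$ and its
arities at $p$ occur in the lists above; for $RR$ this follows from (F1),
(F2) and ($*$). So the Yoneda lemma gives a pointwise analytic map $H\to R$.
The first two of these maps make $R$ a rigid frame, the monad laws holding
by subterminality. The third frames $\Sigma$, as
$i^*\Sigma\cong i^*\Sigma i_!i^*$. Since $\sC'=\{q,r\}$ is discrete, we have
$\Sigma\in\K_R$. So $\Sigma$ maps to $U_R$, which is nice by
Corollary~\ref{cor:nice}.

\emph{Suppose that $\pi=\pi_{k_1}\cdots\pi_{k_n}$ is a solution}, and that
$\Sigma$ maps to a nice $V$. Then so does $\Sigma^{n+1}$. By ($*$) and
induction, $\PC(E_\pi,X)$ is a summand of $\Sigma^nX(m)$. Putting $A=A_\pi$,
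we see that $\PC(A,X)$ is a summand of
$\Sigma^{n+1}X(p)=\Sigma^{n+1}X(q)$. Let $F_0\subset\Sigma^{n+1}$ consist of
these two summands, and let $\lambda\colon F_0\to V$ be the resulting
pointwise analytic map.

Exchanging the two paths is an involution $\theta\neq1$ of $A$. It induces
an automorphism of $F_0$, under which $\lambda$ is invariant because $V$ is
subterminal. So $\lambda$ induces a pointwise analytic map $F\to V$, where
\[
 FX(q)=\PC(A,X),\qquad FX(p)=\PC(A,X)/\langle\theta\rangle,
\]
and $FX$ is empty elsewhere. As $V$ is nice, $\Sigma F$ is pointwise
analytic. But $\Sigma FX(r)$ is the set of pairs $(f,f\sigma)$ with
$f\colon A\to X$ and $\sigma\in\langle\theta\rangle$. This contradicts
Lemma~\ref{lem:prod}.
\end{proof}

\end{document}
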